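\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The Manin constant over function fields via Cartier modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Let $E$ be a non-isotrivial elliptic curve over a global function field of characteristic $p$. When the class number is prime to $p$, P\'al bounded the denominators of the normalised Hecke eigenform of $E$ in terms of the minimal discriminant, and he showed that the bound is attained if the elliptic surface is ordinary in dimension $2$. We give a short proof which works for every class number. The upper bound is read off from a finite determinant built from the formal group of $E$, and it requires neither $\epsilon$-constants nor \'etale or crystalline cohomology.
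\end{abstract}
\maketitle

\section{Introduction}

\begin{notn} Fix a finite field $\mathbb F_q$ with $q=p^d$ elements and a smooth, projective, geometrically connected curve $\mathcal C$ over it, of genus $g$ and with function field $F$. Let $E$ be a non-isotrivial elliptic curve over $F$, with relatively minimal elliptic surface $\mathcal E\to\mathcal C$ and minimal discriminant $\Delta_E$. The values of the normalised Hecke eigenform $\psi_E$ of $E$, which is recalled in the next chapter, generate a subgroup $p^{-m(E)}\mathbb Z$ of $\mathbb Q$. Following P\'al \cite{Pal} we call the integer $m(E)\geq0$ the Manin constant of $E$. The degree of $\Delta_E$ is a positive multiple of $12$, so
$$\nu=\frac1{12}\deg(\Delta_E)+g-1$$
is a non-negative integer. Our aim is to prove the following:
\end{notn}
\begin{thm}\label{main} We have $m(E)\leq d\nu$. Equality holds if $\mathcal E$ is ordinary in dimension $2$.
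\end{thm}
This is Theorem 1.3 of \cite{Pal}, except that there $p$ is required not to divide the order of $\mathrm{Pic}^0(\mathcal C)(\mathbb F_q)$. P\'al's bounds in terms of the conductor, for $m(E)$ and for the degree of the modular parameterisation (Corollary 7.7 and Theorem 1.5 of \cite{Pal}), use this hypothesis only through that theorem, so it can be dropped from them too.

The proof in \cite{Pal} first expresses toric integrals of $\psi_E$ by $\epsilon$-constants and tame twists of the $L$-function of $E$. It then locates these twists in the \'etale cohomology of covers of $\mathcal E$, and passes to crystalline cohomology by the theorems of Deligne and Katz--Messing. Finally it bounds the slopes using the slope spectral sequence, and removes the $\epsilon$-constants with a theorem of Chinburg.

We keep the idea of using tame twists, which goes back to Tan \cite{Tan93}, and P\'al's idea of bounding them by coherent cohomology. The rest is replaced by two observations. The first is that any one value of $\psi_E$ is a coefficient of an explicit element in the group ring of a ray class group, whose modulus is a single point of large degree. The second is that the Euler factors of $E$ can be read off, up to units, from the Cartier module of its formal group. We push this module forward to the projective line, where Frobenius has the global lift $T\mapsto T^p$. There it is described by matrices of polynomials, and summing these over roots of unity turns the Euler product into a finite determinant whose entries have denominator at most $p$. The size of the determinant gives the bound. Besides the Riemann--Roch theorem and class field theory, the upper bound uses only Stickelberger's theorem and two classical facts on formal groups, stated as Theorems \ref{stick}, \ref{cartier} and \ref{manin}. We never decompose the group ring with respect to characters of $p$-power order, and this is why the class number plays no role.

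Several of the techniques are borrowed. The summation over roots of unity is that of Dwork's trace formula \cite{Dwork}, and the reduction to projective space follows Fulton's proof of the trace formula modulo $p$ in \cite{Fulton}. The treatment of Euler factors as Fitting ideals is modelled on Taelman's work \cite{Taelman}, which builds on Anderson's \cite{Anderson}. For the relation of formal groups to $L$-functions, and to the Witt vector cohomology used by P\'al, see Stienstra \cite{Stienstra} and Artin--Mazur \cite{AM}. Proposition \ref{rank} is a Chevalley--Weil computation which stands in for Chinburg's theorem; compare Fischbacher-Weitz and K\"ock \cite{FK}. Since \cite{Pal} the valuations of these $L$-functions have been studied through Selmer groups. The untwisted case is related to a $\mu$-invariant in \cite{LLSTT}, leading terms of twists are treated in \cite{KTTT}, and the integrality of $p$-adic $L$-functions of semistable curves is shown in \cite{Tan26}. We do not use these results.

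\begin{cont} In the second chapter we write the values of $\psi_E$ in terms of a ray class group. In the third we push the Lie algebra of $E$ forward from the corresponding cover to the projective line, and compare its splitting type with a Gauss sum. The fourth chapter computes Euler factors from Cartier modules, and the fifth proves the trace formula. Theorem \ref{main} is deduced in the last chapter.
\end{cont}

\section{Values of the normalised Hecke eigenform}

\begin{notn} For a closed point $v$ of a curve over $\mathbb F_p$ let $k_v$ be its residue field and let $q_v=p^{d_v}$ be the order of $k_v$. Divisors on $\mathcal C$ are written additively, and their degrees are taken over $\mathbb F_q$. Write the Hasse--Weil $L$-function of $E$ as
$$L(E,t)=\prod_v\big(1-A(v)t^{\deg(v)}+\varepsilon_vq_vt^{2\deg(v)}\big)^{-1}=\sum_{\mathfrak m\geq0}A(\mathfrak m)t^{\deg(\mathfrak m)}.$$
Here $A(\mathfrak m)\in\mathbb Z$, and $\varepsilon_v$ is $1$ at places of good reduction and $0$ elsewhere. For a divisor $\mathfrak a$ and a character $\lambda$ of the additive group $H^0(\mathfrak a)=H^0(\mathcal C,\mathcal O(\mathfrak a))\subset F$ put
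$$S(\mathfrak a,\lambda)=q^{-\deg(\mathfrak a)}\sum_{0\neq s\in H^0(\mathfrak a)}A(\mathfrak a+(s))\lambda(s).$$
Let $\mathbb A$ be the ad\`ele ring of $F$, let $\mathfrak n$ be the conductor of $E$, and let $\tau$ be a non-trivial continuous character of $F\backslash\mathbb A$. By definition (see 2.2 of \cite{Pal}) the function $\psi_E$ on $GL_2(F)\backslash GL_2(\mathbb A)$ is right invariant under the centre and the Hecke congruence group $\mathbb K_0(\mathfrak n)$, and it has the Fourier expansion
\begin{equation}\label{fourier}
\psi_E\begin{pmatrix}y&x\\0&1\end{pmatrix}=S\big((y)-\mathfrak d,\ s\mapsto\tau(sx)\big)\qquad(y\in\mathbb A^*,\ x\in\mathbb A),
\end{equation}
where the divisor $\mathfrak d$ depends only on $\tau$.
\end{notn}
\begin{lemma}\label{values} Every value of $\psi_E$ is of the form $S(\mathfrak a,\lambda)$, and every $S(\mathfrak a,1)$ is a value of $\psi_E$.
\end{lemma}
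\begin{proof} The group $GL_2(F)$ is dense in $\prod_{v|\mathfrak n}GL_2(F_v)$. Together with the Iwasawa decomposition at the other places, this shows that all values of $\psi_E$ occur in (\ref{fourier}). For the second claim take $x=0$.
\end{proof}
Summing over $\mathbb F_q^*$-orbits shows that $S(\mathfrak a,\lambda)\in\mathbb Z[1/p]$, and (\ref{fourier}) equals $-1$ when $(y)=\mathfrak d$ and $\tau(x)\neq1$. So $m(E)$ is just the least integer such that all values of $p^{m(E)}\psi_E$ are $p$-integral. From now on we regard additive characters as taking values in $\mathbb Z_p[\zeta_p]$.

\begin{defn} Fix a pair $(\mathfrak a,\lambda)$ with $\deg(\mathfrak a)>0$. Choose a closed point $w$ outside the support of $\mathfrak a$ with $\deg(w)>\deg(\mathfrak a)$. Then $s\mapsto s(w)$ embeds $H^0(\mathfrak a)$ in $k_w$, and we extend $\lambda$ to a character of $k_w$.

Let $G$ be the group of divisors prime to $w$, modulo $\mathfrak a$ and the divisors $(s)$ with $s(w)=1$. It is a finite abelian group, which we write multiplicatively. Let $[\mathfrak m]\in G$ be the class of $\mathfrak m$. For $u\in k_w^*$ let $[u]$ be the class of $(s)$, where $s\in F^*$ is any function with $s(w)=u$. Define two elements of $\mathbb Z_p[\zeta_p][G]$ by
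$$\gamma=\sum_{u\in k_w^*}\lambda(u)[u]^{-1},\qquad
\Theta=\sum_{\substack{\mathfrak m\geq0\\ \deg(\mathfrak m)=\deg(\mathfrak a)}}A(\mathfrak m)[\mathfrak m].$$
The divisors in the second sum are prime to $w$ because of their degree.
\end{defn}
\begin{prop}\label{coeff} The coefficient of the identity of $G$ in $q^{-\deg(\mathfrak a)}\gamma\Theta$ is $S(\mathfrak a,\lambda)$.
\end{prop}
\begin{proof} We have $[\mathfrak m]=[u]$ if and only if $\mathfrak m=j\mathfrak a+(s)$ with $j\in\mathbb Z$ and $s(w)=u$. If $\deg(\mathfrak m)=\deg(\mathfrak a)$ then $j=1$ and $s$ is unique. Hence $s\mapsto(\mathfrak a+(s),s(w))$ is a bijection from $H^0(\mathfrak a)-\{0\}$ onto the set of pairs $(\mathfrak m,u)$ which contribute to the coefficient.
\end{proof}

\section{Coherent cohomology and Gauss sums}

\begin{notn} Class field theory gives a Galois cover $\pi:X\to\mathcal C$ of smooth projective curves with group $G$, unramified outside $w$, in which $[v]$ is the arithmetic Frobenius at $v\neq w$. The inertia group at $w$ is $I=\{[u]\mid u\in k_w^*\}$. Its order $e$ is prime to $p$, and for a uniformiser $\varpi$ at a point above $w$ we have
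\begin{equation}\label{tame}
[u](\varpi)\equiv u^{(q_w-1)/e}\varpi\mod\varpi^2.
\end{equation}
Indeed by the reciprocity law $[u]$ is the inverse of the local Artin symbol of $u$, and that symbol acts on Lubin--Tate torsion points through $u^{-1}$ (see 3.4 of \cite{Serre}).

Write $G=G'\times G_p$, where $G_p$ is the Sylow $p$-subgroup. Let $W(\cdot)$ denote Witt vectors. Embed $k_w$ in a finite field $\kappa\subset\overline{\mathbb F}_p$ containing the $|G'|$-th roots of unity, and put
$$\Lambda=W(\kappa)[G_p],\qquad\overline\Lambda=\Lambda/p\Lambda.$$
These are local rings. Every character $\chi:G'\to W(\kappa)^*$ gives a homomorphism $\xi:G\to\Lambda^*$ by the rule $\xi(h',h)=\chi(h')h$, and together these give an isomorphism
\begin{equation}\label{decomp}
W(\kappa)[G]\cong\prod_\chi\Lambda.
\end{equation}
Until the last chapter we fix $\chi$. For a $\mathbb Z_p[G]$-module $M$ put $M_\xi=\Lambda\otimes_{\mathbb Z_p[G]}M$, where $G$ acts on $\Lambda$ through $\xi$. By (\ref{decomp}) the $\mathbb Z_p[G]$-module $\Lambda$ is finitely generated and projective, so this functor is exact and commutes with inverse limits.
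\end{notn}
\begin{lemma}\label{noether} {\bf (Noether)} Let $U\subset\mathcal C$ be an affine open set. Every $\mathcal O_X(\pi^{-1}U)$-module $N$ with a semilinear action of $G$ is projective over $\mathbb F_p[G]$.
\end{lemma}
\begin{proof} As $\pi$ is tame, some $c\in\mathcal O_X(\pi^{-1}U)$ has trace $1$. Then $x\mapsto\sum_{h\in G}h\otimes c\,h^{-1}(x)$ is an equivariant section of the natural map from the free module $\mathbb F_p[G]\otimes_{\mathbb F_p}N$ onto $N$.
\end{proof}
\begin{notn} Let $\mathcal L$ be the Lie algebra of the N\'eron model of $E$. It is a line bundle on $\mathcal C$ of degree $-\deg(\Delta_E)/12<0$, so $H^0(X,\pi^*\mathcal L)=0$. Let $\mathbb P^1$ be the projective line over the \emph{prime} field. A non-constant $T\in F$ defines a finite map $\mathcal C\to\mathbb P^1$. Let $f:X\to\mathbb P^1$ be its composition with $\pi$. Since $f^*\mathcal O(1)$ is ample, after replacing $T$ by a power we may assume that
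$$H^1(X,\pi^*\mathcal L\otimes f^*\mathcal O(a))=0\qquad\text{for all }a\geq1.$$
Put $\mathcal N=(f_*\pi^*\mathcal L)_\xi$. This is a coherent sheaf of $\overline\Lambda\otimes\mathcal O_{\mathbb P^1}$-modules.
\end{notn}
\begin{lemma}\label{split} We have $\mathcal N\cong\bigoplus_{j=1}^m\overline\Lambda\otimes\mathcal O(-a_j)$ for some $m$ and some $a_j\in\{1,2\}$.
\end{lemma}
\begin{proof} Put $N_a=H^0(\mathcal N(a))$. The standard cover of $\mathbb P^1$ computes the cohomology of each twist of $f_*\pi^*\mathcal L$ by a complex of two $\mathbb F_p[G]$-modules. These are projective by Lemma \ref{noether}, and hence also injective. So when one of the two cohomology groups vanishes, the other is projective. It follows that $N_1$ and $H^1(\mathcal N)$ are free over $\overline\Lambda$.

The Koszul sequences $0\to\mathcal N(a-2)\to\mathcal N(a-1)^2\to\mathcal N(a)\to0$ give exact sequences
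$$0\to N_1^2\to N_2\to H^1(\mathcal N)\to0,\qquad
0\to N_{a-2}\to N_{a-1}^2\to N_a\to0\quad(a\geq3).$$
Take a basis of $N_1$, and lift a basis of $H^1(\mathcal N)$ to $N_2$. These sections define a map $\mathcal N'\to\mathcal N$, where $\mathcal N'$ has the required shape. The induced map $H^0(\mathcal N'(a))\to N_a$ is bijective for $a=1$, and for $a=2$ by the first sequence. The second sequence is also exact for $\mathcal N'$, so by induction the map is bijective for all $a\geq1$. Therefore $\mathcal N'\cong\mathcal N$.
\end{proof}
Let $r$ be the number of indices $j$ with $a_j=2$. Let $k$ be the integer with $0\leq k<q_w-1$ such that $\chi([u])$ reduces to $u^k$ for all $u\in k_w^*$. Writing $\langle\cdot\rangle$ for the fractional part, put
$$\rho=\sum_{i=0}^{d_w-1}\Big\langle\frac{p^ik}{q_w-1}\Big\rangle.$$
\begin{thm}\label{stick} {\bf (Stickelberger)} The sum $\xi(\gamma)=\sum_{u\in k_w^*}\lambda(u)\chi([u])^{-1}$ has valuation at least $\rho$, where $p$ has valuation $1$.
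\end{thm}
\begin{proof} If $\lambda\neq1$ the valuation is exactly $\rho$; see section 6.2 of \cite{Wash}. If $\lambda=1$ then either the sum vanishes or $\rho=0$.
\end{proof}
\begin{prop}\label{rank} We have $r=d\nu+\rho$.
\end{prop}
\begin{proof} Let $\overline X\to\overline{\mathcal C}$ be the base change of $\pi$ from $\mathbb F_p$ to $\overline{\mathbb F}_p$. The curve $\overline{\mathcal C}$ has $d$ components, each of genus $g$. Let $\overline\chi:G\to\overline{\mathbb F}_p^*$ be the reduction of $\xi$ modulo the maximal ideal of $\Lambda$, and let $\mathcal J\subset\pi_*\mathcal O_{\overline X}$ be the line bundle on which $G$ acts by $\overline\chi$. By Lemma \ref{noether} the operator $\sum_h\overline\chi(h)^{-1}h$ identifies the $\overline\chi$-coinvariants of $\pi_*\mathcal O_{\overline X}$ with $\mathcal J$. So $\mathcal N\otimes_{\overline\Lambda}\overline{\mathbb F}_p$ is the direct image of $\mathcal L\otimes\mathcal J$. Its Euler characteristic is $-r$ by Lemma \ref{split}, and the Riemann--Roch theorem gives $r=d\nu-\deg(\mathcal J)$.

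The map $\pi^*\mathcal J\to\mathcal O_{\overline X}$ is an isomorphism away from $w$. The points of $\overline{\mathcal C}$ above $w$ correspond to the embeddings $u\mapsto u^{1/p^i}$ of $k_w$, where $0\leq i<d_w$. Each has $|G|/e$ preimages in $\overline X$, permuted transitively by $G$ with stabiliser $I$. At such a preimage the map vanishes to order $j_i$, where $j_i$ is the least $j\geq0$ such that $I$ acts on $\varpi^j$ modulo $\varpi^{j+1}$ by $\overline\chi$. By (\ref{tame}) this condition reads $j(q_w-1)/e\equiv p^ik$ modulo $q_w-1$. Hence $j_i/e=\langle p^ik/(q_w-1)\rangle$, and $\deg(\mathcal J)=-\sum_ij_i/e=-\rho$.
\end{proof}

\section{Cartier modules and Euler factors}

\begin{defn}\label{char} Call a $\Lambda[[t]]$-module $M$ admissible if it is $t$-adically complete and separated, it has no $t$-torsion, and $M/tM$ is a free $\overline\Lambda$-module of finite rank. Given such an $M$, choose a finite free $\Lambda$-module $H$ and a linear map $H\to M$ inducing $H/pH\cong M/tM$. The resulting map $H[[t]]\to M$ is onto and $pM\subset tM$. So there is a $\Phi\in t\,\mathrm{End}_\Lambda(H)[[t]]$ such that the image of $p-\Phi$ maps to zero in $M$. We define
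$$\ch(M)=\det(1-p^{-1}\Phi)\in1+t\Lambda[1/p][[t]],$$
considered modulo the multiplicative group $\mathcal U=1+t\Lambda[[t]]$.
\end{defn}
\begin{lemma}\label{fitting} The following hold:
\begin{enumerate}
\item[$(i)$] if $\delta(t)$ is the determinant of any square presentation matrix of $M$ over $\Lambda[[t]]$, then $\ch(M)=\delta(t)/\delta(0)$, and $\ch(M)$ is independent of all choices,
\item[$(ii)$] $\ch$ is multiplicative in short exact sequences of admissible modules, and $\ch(M)=1$ if $pM=0$.
\end{enumerate}
\end{lemma}
\begin{proof} The surjection $\mathrm{Coker}(p-\Phi)\to M$ is bijective modulo $t$ and $M$ has no $t$-torsion, so its kernel vanishes by Nakayama's lemma. Thus $\det(p-\Phi)$ and $\delta$ both generate the Fitting ideal of $M$, and so they differ by a unit. This proves $(i)$. For an extension we may take $\Phi$ block triangular, and if $pM=0$ we may take $\Phi=0$.
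\end{proof}
\begin{notn} Let $\widehat E$ be the formal group of the N\'eron model of $E$. For an affine $\mathcal C$-scheme $\Spec(B)$ let $\mathbf M(B)$ be the Cartier module of $\widehat E$ over $B$, that is, the group of $p$-typical curves in $\widehat E(xB[[x]])$. Let $V$ be the operator induced by the substitution $x\mapsto x^p$. Let $\sigma$ denote the Frobenius of $W(B)$. On $\Lambda\otimes W(B)$, where the tensor product is over $\mathbb Z_p$, we let $\sigma$ act through the second factor only.
\end{notn}
\begin{thm}\label{cartier} {\bf (Cartier)} The group $\mathbf M(B)$ is a $W(B)$-module, functorially in $B$, and $cV=V\sigma(c)$ for $c\in W(B)$. The operator $V$ is injective, we have $\mathbf M(B)=\varprojlim\mathbf M(B)/V^i\mathbf M(B)$, and $\mathbf M(B)/V\mathbf M(B)$ is naturally the $B$-module $\mathcal L\otimes B$.
\end{thm}
\begin{proof} See chapter IV of \cite{Zink}.
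\end{proof}
\begin{thm}\label{manin} {\bf (Manin)} If $E$ has good or multiplicative reduction at $v$, then $\mathbf M(k_v)$ is free of finite rank over $W(k_v)$. The eigenvalues of $V^{d_v}$ on it are, with multiplicity, those roots of $Q_v(x)=q_v-A(v)x+\varepsilon_vx^2$ which are not $p$-adic units.
\end{thm}
\begin{proof} On curves with coefficients in $k_v$ the operator $V^{d_v}$ is the Frobenius endomorphism of the reduction. For a one-dimensional torus this is multiplication by $A(v)q_v$, where $A(v)=\pm1$. For an elliptic curve its characteristic polynomial on the Dieudonn\'e module is $Q_v$, and the formal group accounts for the roots of positive valuation; see chapter V of \cite{Dem}.
\end{proof}
\begin{lemma}\label{semi} Let $\phi$ be a $\sigma^n$-semilinear endomorphism of a finite free module over $\Lambda\otimes W(k_v)$. If $d_v\nmid n$ then the trace of $\phi$ over $\Lambda$ is zero.
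\end{lemma}
\begin{proof} Choose $c\in W(k_v)$ such that $\sigma^n(c)-c$ is a unit. Then $\phi$ is the commutator of $(\sigma^n(c)-c)^{-1}\phi$ and $c$.
\end{proof}
\begin{notn} If $G$ acts on $\Spec(B)$ over $\mathcal C$, we regard $\mathbf M(B)_\xi$ as a $\Lambda[[t]]$-module with $t$ acting as $V$. Let $\xi(v)$ be the value of $\xi$ on a Frobenius element at $v$, except that $\xi(w)=0$ if $\xi$ is non-trivial on $I$. Put
$$P_v(t)=q_v^{-1}Q_v(\xi(v)t^{d_v}).$$
Extending $\xi$ multiplicatively to effective divisors, we have
\begin{equation}\label{euler}
\prod_vP_v(t)^{-1}=\sum_{\mathfrak m\geq0}q^{-\deg(\mathfrak m)}A(\mathfrak m)\xi(\mathfrak m)t^{d\deg(\mathfrak m)}.
\end{equation}
For a closed point $z$ of $\mathbb P^1$ let $\Spec(B_z)$ be the scheme-theoretic fibre of $f$ at $z$.
\end{notn}
\begin{prop}\label{local} The module $\mathbf M(B_z)_\xi$ is admissible and $\ch(\mathbf M(B_z)_\xi)=\prod_{v|z}P_v(t)$, where $v$ runs through the points of $\mathcal C$ above $z$.
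\end{prop}
\begin{proof} Let $J$ be the nilradical of $B_z$. For $i\geq1$ the map $\mathbf M(B_z/J^{i+1})_\xi\to\mathbf M(B_z/J^i)_\xi$ is onto, since it is onto modulo $V$. Its source, target and kernel are admissible by Theorem \ref{cartier} and Lemma \ref{noether}; the reduction of the kernel modulo $V$ is $(\mathcal L\otimes J^i/J^{i+1})_\xi$. The kernel is killed by $p$, because on an ideal of square zero the formal group law is addition. So by Lemma \ref{fitting} we may replace $B_z$ by $B_z/J=\prod_{v|z}R_v$, where $\Spec(R_v)$ is the reduced fibre of $\pi$ at $v$. It remains to show that $M=\mathbf M(R_v)_\xi$ has $\ch(M)=P_v$.

If $\xi(v)=0$ then $M=0$, as $I$ acts trivially on $R_w$. If the reduction at $v$ is additive then $pM=0$. In both cases $\ch(M)=1=P_v$. In the remaining cases consider the natural map
$$W(R_v)\otimes_{W(k_v)}\mathbf M(k_v)\longrightarrow\mathbf M(R_v),$$
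where $V$ acts on the left side as $\sigma^{-1}\otimes V$. It is bijective modulo $V$, and hence bijective. By the normal basis theorem $W(R_v)_\xi$ is free of rank one over $\Lambda\otimes W(k_v)$, and $\sigma^{d_v}$ acts on it as $\xi(v)$. So $M$ is finite and free over $\Lambda\otimes W(k_v)$. Let $\alpha$ run through the non-unit roots of $Q_v$. By Theorem \ref{manin} the trace of $V^{id_v}$ on $M$ over $\Lambda$ is $d_v\sum_\alpha(\alpha/\xi(v))^i$, and by Lemma \ref{semi} the other powers of $V$ have trace zero. Therefore
$${\det}_\Lambda(t-V\mid M)=\prod_\alpha\big(t^{d_v}-\alpha/\xi(v)\big).$$
As $t-V$ is a presentation matrix of $M$, we get $\ch(M)=\prod_\alpha(1-\xi(v)t^{d_v}/\alpha)$. The same product over all roots of $Q_v$ is $P_v$. A unit root, if there is one, lies in $\mathbb Z_p^*$ and contributes a factor in $\mathcal U$.
\end{proof}

\section{A trace formula on the projective line}

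\begin{notn} Let $U_0=\Spec(\mathbb F_p[T])$, $U_\infty=\Spec(\mathbb F_p[T^{-1}])$ and $U_{0\infty}=U_0\cap U_\infty$. For each of the three indices put $M_\bullet=\mathbf M(\mathcal O_X(f^{-1}U_\bullet))_\xi$, so that $M_\bullet/VM_\bullet=\mathcal N(U_\bullet)$. The restriction maps to $M_{0\infty}$ are injective modulo $V$. Hence we may regard $M_0$ and $M_\infty$ as submodules of $M_{0\infty}$, and $M_\infty\cap VM_{0\infty}=VM_\infty$.

We let $T$ act through its Teichm\"uller representative. Then the three modules are modules over $\Lambda[T]$, $\Lambda[T^{-1}]$ and $\Lambda[T,T^{-1}]$ respectively, and $c(T)V=Vc(T^p)$. By Lemma \ref{split} there is a basis $e_1,\ldots,e_m$ of $\mathcal N(U_0)$ over $\overline\Lambda[T]$ such that the $T^{-a_j}e_j$ form a basis of $\mathcal N(U_\infty)$ over $\overline\Lambda[T^{-1}]$. We say that an $m\times m$ matrix $b$ over $\Lambda[T]$ has weight $n\geq1$ if $\deg(b_{jl})\leq p^na_j-a_l$ for all $j,l$.
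\end{notn}
\begin{lemma}\label{present} The $e_j$ have lifts $\mu_j\in M_0\cap T^{a_j}M_\infty$. The column vector $\mu=(\mu_j)$ satisfies
$$p\mu=\sum_{n\geq1}V^nb_n\mu,$$
where $b_n$ is a matrix of weight $n$.
\end{lemma}
\begin{proof} Lift $e_j$ to $\mu_j\in M_0$ and $T^{-a_j}e_j$ to $\mu_j'\in M_\infty$. Then $\mu_j-T^{a_j}\mu_j'=V^nx$ for some $n\geq1$ and $x\in M_{0\infty}$. Since all $a_l\leq2$, there are $y\in M_0$ and $y'\in M_\infty$ with $x\equiv y-T^{p^na_j}y'$ modulo $V$. Subtracting $V^ny$ from $\mu_j$ and $V^ny'$ from $\mu_j'$ raises $n$. In the limit we get $\mu_j=T^{a_j}\mu_j'$.

Now let $x\in M_0\cap T^aM_\infty$. Modulo $V$ it is a combination $\sum c_le_l$, where the $c_l\in\Lambda[T]$ can be chosen of degree at most $a-a_l$. Write $x=\sum c_l\mu_l+Vx'$ with $x'\in M_0$. Then $VT^{-pa}x'=T^{-a}Vx'$ lies in $M_\infty$, so $x'\in M_0\cap T^{pa}M_\infty$. Iterate this step, starting from $x=p\mu_j$ and $a=a_j$, where the first $c_l$ can be taken to be zero. This produces the $j$-th rows of the matrices $b_n$.
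\end{proof}
\begin{defn}\label{ops} For a closed point $z$ of $\mathbb P^1$ let $H_z=(\Lambda\otimes W(k_z))^m$, and let
$$H_*=\bigoplus_{j=1}^m\Lambda[T,T^{-1}]\big/\big(\Lambda[T]+T^{-a_j}\Lambda[T^{-1}]\big).$$
The $j$-th summand is zero if $a_j=1$ and has basis $T^{-1}$ if $a_j=2$. So $H_*$ is free of rank $r$ over $\Lambda$. To an integer $n\geq1$ and a matrix $b$ of weight $n$ we attach the following $\Lambda$-linear operators on row vectors:
\begin{align*}
c&\mapsto\sigma^n(c)\,b(\theta_z)&&\text{on $H_z$, for }z\neq\infty,\\
c&\mapsto c\,b^{\mathrm{top}}&&\text{on }H_\infty,\\
c&\mapsto c(T^{p^n})\,b&&\text{on }H_*.
\end{align*}
Here $\theta_z\in W(k_z)$ is the Teichm\"uller lift of $T(z)$, and $b^{\mathrm{top}}_{jl}$ is the coefficient of $T^{p^na_j-a_l}$ in $b_{jl}$. The last operator is well defined because of the bound on the degrees. We denote all these operators by $(n,b)$. On each of the modules, $(n,b)$ followed by $(n',b')$ is $(n+n',b(T^{p^{n'}})b')$, and the latter matrix has weight $n+n'$.
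\end{defn}
\begin{lemma}\label{trace} For $\phi=(n,b)$ the traces over $\Lambda$ satisfy
$$\Tr(\phi|H_*)+\sum_z\Tr(\phi|H_z)=p^n\big(\Tr(\phi|H_*)+\Tr(\phi|H_0)+\Tr(\phi|H_\infty)\big).$$
\end{lemma}
\begin{proof} By Lemma \ref{semi} only the points $z$ with $d_z|n$ contribute, and
$$\sum_{z\neq\infty}\Tr(\phi|H_z)=\sum_j\sum_\theta b_{jj}(\theta),$$
where $\theta$ runs through the solutions of $\theta^{p^n}=\theta$ in $W(\mathbb F_{p^n})$. The sum $\sum_\theta\theta^i$ equals $p^n$ if $i=0$, equals $p^n-1$ if $i$ is a positive multiple of $p^n-1$, and vanishes otherwise. Since $\deg(b_{jj})\leq a_j(p^n-1)$, the only coefficients of $b_{jj}$ which survive are the constant term, the coefficient $b_{jj}^{\mathrm{top}}$, and, when $a_j=2$, the coefficient of $T^{p^n-1}$. These are the diagonal entries of $\phi$ on $H_0$, $H_\infty$ and $H_*$ respectively. Hence
$$\sum_{z\neq\infty}\Tr(\phi|H_z)=p^n\Tr(\phi|H_0)+(p^n-1)\big(\Tr(\phi|H_\infty)+\Tr(\phi|H_*)\big).\qedhere$$
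\end{proof}
\begin{thm}\label{bound} We have $\prod_vP_v(t)^{-1}\in p^{-r}\Lambda[[t]]$.
\end{thm}
\begin{proof} Put $\Phi=\sum_{n\geq1}t^n(n,b_n)$, with $b_n$ as in Lemma \ref{present}. For each module $H_\bullet$ of Definition \ref{ops} let
$$D_\bullet(t)=\det(1-p^{-1}\Phi\mid H_\bullet)=\exp\Big(-\sum_{i\geq1}\frac{\Tr(\Phi^i|H_\bullet)}{ip^i}\Big).$$
The coefficient of $t^n$ in $\Phi^i$ is a sum of operators $(n,b)$. So $D_z\equiv1$ modulo $t^{d_z}$ by Lemma \ref{semi}, and Lemma \ref{trace} gives
\begin{equation}\label{product}
D_*(t)\prod_zD_z(t)=D_*(pt)D_0(pt)D_\infty(pt).
\end{equation}
The right side lies in $\mathcal U$, because $\Phi$ is divisible by $t$.

For $z\neq\infty$ the map $H_z\to\mathbf M(B_z)_\xi$ given by $c\mapsto c\mu$ identifies $H_z/pH_z$ with $\mathcal N\otimes k_z$, which is the reduction of the target modulo $V$. By Lemma \ref{present} we have
$$pc\mu=\sum_{n\geq1}V^n\sigma^n(c)b_n(\theta_z)\mu.$$
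So $D_z$ represents $\ch(\mathbf M(B_z)_\xi)$ by Definition \ref{char}. The same holds for $z=\infty$, using the generators $T^{-a_j}\mu_j$ of $M_\infty$. Indeed their relation matrices have entries $T^{a_l-p^na_j}(b_n)_{jl}$, and these specialise to $b_n^{\mathrm{top}}$ at $\infty$.

By Proposition \ref{local} we get $D_z=u_z\prod_{v|z}P_v$ with $u_z\in\mathcal U$. Necessarily $u_z\equiv1$ modulo $t^{d_z}$, so $\prod_zu_z$ converges in $\mathcal U$. Now (\ref{product}) shows that $\prod_vP_v^{-1}\in D_*\cdot\mathcal U$. Finally $p^rD_*=\det(p-\Phi\mid H_*)$ lies in $\Lambda[[t]]$.
\end{proof}

\section{Bounds on the Manin constant}

\begin{thm}\label{upper} We have $m(E)\leq d\nu$.
\end{thm}
\begin{proof} By Lemma \ref{values} we must show that $q^\nu S(\mathfrak a,\lambda)$ is $p$-integral. This is clear when $\deg(\mathfrak a)\leq0$, so assume that $\deg(\mathfrak a)>0$. For every $\chi$ the coefficient of $t^{d\deg(\mathfrak a)}$ in (\ref{euler}) is $q^{-\deg(\mathfrak a)}\xi(\Theta)$, and it lies in $p^{-r}\Lambda$ by Theorem \ref{bound}. By Theorem \ref{stick} and Proposition \ref{rank} the sum $\xi(\gamma)$ is divisible by $p^{r-d\nu}$ in $W(\kappa)[\zeta_p]$. Hence
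$$\xi\big(q^{\nu-\deg(\mathfrak a)}\gamma\Theta\big)\in\Lambda\otimes\mathbb Z_p[\zeta_p]$$
for every $\chi$. By (\ref{decomp}) all coefficients of $q^{\nu-\deg(\mathfrak a)}\gamma\Theta$ are integral, and Proposition \ref{coeff} finishes the proof.
\end{proof}
\begin{defn} Let $Z_2(t)\in1+t\mathbb Z[t]$ be the factor of weight $2$ in the zeta function of $\mathcal E$. The surface $\mathcal E$ is ordinary in dimension $2$ if the $q$-adic Newton polygon of $Z_2$ coincides with the Hodge polygon, which has slope $i$ with multiplicity $\dim H^{2-i}(\mathcal E,\Omega^i)$.
\end{defn}
The lower bound is proved as in \cite{Pal}, by looking at the untwisted $L$-function. Together with Theorem \ref{upper} it gives Theorem \ref{main}.
\begin{thm} If $\mathcal E$ is ordinary in dimension $2$ then $m(E)\geq d\nu$.
\end{thm}
\begin{proof} The first higher direct image of $\mathcal O_{\mathcal E}$ on $\mathcal C$ is $\mathcal L$. So $H^2(\mathcal E,\mathcal O_{\mathcal E})=H^1(\mathcal C,\mathcal L)$, which has dimension $\nu$ by the Riemann--Roch theorem. By assumption $Z_2$ therefore has exactly $\nu$ reciprocal roots which are $p$-adic units, that is, it has degree $\nu$ modulo $p$. It is classical that $Z_2(t)/L(E,t)$ is a polynomial whose reciprocal roots are $q$ times roots of unity; they come from the zero section and the components of the fibres (see section 6 of Lecture 3 in \cite{Ulmer}). Hence $L(E,t)\equiv Z_2(t)$ modulo $p$, and the coefficient $c$ of $t^\nu$ in $L(E,t)$ is prime to $p$.

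Let $\mathfrak a$ run through representatives of the divisor classes of degree $\nu$. Then
$$\sum_{\mathfrak a}S(\mathfrak a,1)=(q-1)q^{-\nu}c.$$
So one of the terms has denominator divisible by $q^\nu$, and it is a value of $\psi_E$ by Lemma \ref{values}.
\end{proof}

\end{document}
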